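\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\opa}{\mathsf{a}}
\newcommand{\opb}{\mathsf{b}}
\newcommand{\opc}{\mathsf{c}}
\newcommand{\opd}{\mathsf{d}}
\newcommand{\ext}[1]{\langle #1 \rangle}

\title{A short enumeration of Schubert varieties defined by inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class $\Av(4231,35142,42513,351624)$ indexes the Schubert varieties defined by inclusions. We show that, up to taking inverses, each of its sum indecomposable members other than $1$ arises from a shorter one by inserting two Catalan blocks at the lower left corner. This reduces the enumeration of the class to one linear equation, and gives short proofs of both the generating function and the characterisation of simple permutations found by Albert and Brignall.
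\end{abstract}

\section{Introduction}

Many geometric properties of a Schubert variety can be read off from the patterns in the permutation that indexes it. The prototype is the theorem of Lakshmibai and Sandhya \cite{LS} that smoothness corresponds to the avoidance of $3412$ and $4231$. For the weaker property of being defined by inclusions, Gasharov and Reiner \cite{GR} obtained the class
\[
\A=\Av(4231,35142,42513,351624).
\]
This class reappeared in Sj\"ostrand's description of Bruhat intervals by rook placements \cite{Sj}, and again in the work of Hultman, Linusson, Shareshian and Sj\"ostrand on inversion arrangements \cite{HLSS}.

Albert and Brignall \cite{AB} determined the structure of $\A$ and enumerated it. Through a series of case analyses they showed that its simple permutations can be drawn on a figure which they call a crenellation. They then encoded these drawings by a regular language, computed a four-variable generating function from an automaton, and inflated the points, treating skew decomposable permutations separately. Ikeda \cite{Ik} gives an expanded account of this argument and extends it to local complete intersections. Classes arising from Schubert varieties have also been studied by computer search, within the framework of Combinatorial Exploration \cite{CE}.

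In this paper we reprove the structure theorem (Theorem~\ref{thm:structure}), the count of simple permutations (Proposition~\ref{prop:simples}) and the generating function of $\A$ (Theorem~\ref{thm:gf}). Instead of describing a whole permutation at once, we examine only its first entry and its least entry, and find there two intervals that can be removed. The generating function then follows from Propositions~\ref{prop:closure}--\ref{prop:corner} and Section~\ref{sec:whole} alone. It requires no simple permutations, automaton or computer algebra. The crenellation is obtained by performing the same removal one point at a time.

The crenellation, the four letters used to describe it and the role of the Catalan classes all come from \cite{AB}. The nearest precedent for our reduction is \cite[Proposition~5.6]{HLSS} (see also \cite[Section~3]{LM}): if $\pi\in\A$ is not the identity, then the first descent of $\pi$ or of $\pi^{-1}$ is a so-called reduction pair. That result is used there to count Bruhat intervals rather than the class. Our approach was also suggested by the construction of distance-hereditary graphs due to Bandelt and Mulder \cite{BM}, as explained in the final section. The proofs below use none of these results.

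\section{Terminology and method}

Permutations are written in one line notation and are nonempty unless stated otherwise. We identify an entry with its value. An \emph{occurrence} of $\tau$ in $\pi$ is a subsequence of $\pi$ whose entries are ordered like those of $\tau$; we say that this subsequence has \emph{pattern} $\tau$. The set of permutations with no occurrence of any member of $X$ is denoted $\Av(X)$. The four permutations defining $\A$ are its \emph{basis elements}. All four are involutions, so $\A$ is closed under taking inverses. Taking the inverse reflects the graph of a permutation in the diagonal, and so exchanges the roles of the first entry and the least entry.

An \emph{interval} is a set of entries that are consecutive both in position and in value, and a \emph{bond} is an interval of size two. A permutation is \emph{simple} if its only nonempty intervals are the singletons and the whole permutation. A nonempty prefix is \emph{closed} if its entries are $1,\dots,k$ in some order, and a permutation is \emph{sum indecomposable} if it has no proper closed prefix. We write $\I$ for the set of sum indecomposable members of $\A$. Cutting after every closed prefix splits a permutation uniquely into sum indecomposable components. Since the basis elements are sum indecomposable, the permutation lies in $\A$ exactly when all its components do. The generating functions by length, $f$ for $\A$ and $g$ for $\I$, therefore satisfy
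\begin{equation}\label{eq:sum}
f=\frac{g}{1-g}.
\end{equation}

We need two facts about $\Av(231)$ and its inverse class $\Av(312)$. A permutation $\lambda\,n\,\mu$ with greatest entry $n$ avoids $231$ exactly when $\lambda$ and $\mu$ do and all of $\lambda$ lies below all of $\mu$. So, first, each of the two classes is counted (with the empty permutation included) by the Catalan series $C=1+xC^2$; see \cite[Section~2.2.1]{Kn}. Second, \emph{every member of either class of length at least two has a bond}. This follows by induction if $\lambda$ or $\mu$ has two or more entries, and otherwise the permutation is $12$, $21$ or $132$.

Our method rests on one construction. Let $\beta$, $\sigma$ and $\gamma$ be permutations, and write $\sigma=\lambda\,1\,\mu$, where $\lambda$ and $\mu$ may be empty. Replace the entry $1$ by an interval of pattern $\gamma$, and place an interval of pattern $\beta$ at the far left, immediately above $\gamma$ in value. We denote the result by $\ext{\beta,\sigma,\gamma}$, and keep the names $\beta,\lambda,\gamma,\mu$ for its four parts (Figure~\ref{fig:corner}). For example,
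\[
\ext{21,\,312,\,132}=54\;7\;132\;6 .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[gray] (0,0) rectangle (5,4);
\draw[fill=gray!20] (0,1) rectangle (1,2);     \node at (0.5,1.5) {$\beta$};
\draw[fill=gray!20] (1,2) rectangle (2.5,4);   \node at (1.75,3) {$\lambda$};
\draw[fill=gray!20] (2.5,0) rectangle (3.5,1); \node at (3,0.5) {$\gamma$};
\draw[fill=gray!20] (3.5,2) rectangle (5,4);   \node at (4.25,3) {$\mu$};
\end{tikzpicture}
\caption{The permutation $\ext{\beta,\sigma,\gamma}$ for $\sigma=\lambda\,1\,\mu$. Unshaded regions are empty.}
\label{fig:corner}
\end{figure}

To decide whether this construction should be sought in $\pi$ or in $\pi^{-1}$, we use the following test. Say that $\pi$ has \emph{type $N$} if some occurrence of $2413$ includes both its first entry and its least entry, and \emph{type $S$} if some occurrence of $3142$ does. Thus $\pi$ has type $N$ exactly when $\pi^{-1}$ has type $S$.

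\section{Characterising the permutations in $\A$}

We first determine when the construction stays inside the class.

\begin{proposition}\label{prop:closure}
The permutation $\pi=\ext{\beta,\sigma,\gamma}$ lies in $\A$ if and only if $\beta\in\Av(312)$, $\sigma\in\A$ and $\gamma\in\Av(231)$. It is sum indecomposable if and only if $\sigma$ is.
\end{proposition}

\begin{proof}
The conditions are necessary: $\sigma$ occurs in $\pi$, a $312$ in $\beta$ forms a $4231$ with any entry of $\gamma$, and a $231$ in $\gamma$ forms a $4231$ with any entry of $\beta$.

Suppose they hold, and that a basis element $\tau$ occurs in $\pi$. The part of the occurrence inside $\beta$, if any, is an interval of $\tau$ that includes its first entry and avoids $312$. The part inside $\gamma$, if any, is an interval of $\tau$ that includes its least entry and avoids $231$. Such intervals are singletons. Indeed, every basis element contains both $312$ and $231$, the three longer ones are simple, and the only other candidates are the intervals $423$ and $231$ of $4231$, which contain $312$ and $231$ respectively. Now if the occurrence meets $\beta$, then its first entry exceeds at most one of its other entries, whereas every basis element begins with $3$ or $4$. If it misses $\beta$, then $\tau$ occurs in $\sigma$. Both are impossible, so $\pi\in\A$.

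A closed prefix of $\pi$ includes $1$, hence all of $\beta$, and hence all of $\gamma$. So the closed prefixes of $\pi$ correspond to those of $\sigma$, which proves the last statement.
\end{proof}

The next two propositions show that, up to taking inverses, the construction produces every member of $\A$ that does not begin with $1$. In both proofs $b$ is the first entry of $\pi$.

\begin{proposition}\label{prop:types}
No permutation in $\A$ has both type $N$ and type $S$.
\end{proposition}

\begin{proof}
Suppose that $b\,d\,1\,q$ is an occurrence of $2413$ in $\pi$, and $b\,1\,p\,c$ an occurrence of $3142$. If $p<d$, then $b\,d\,1\,p\,c$ has pattern $35142$. If $q$ precedes $c$, then $b\,d\,1\,q\,c$ has pattern $35142$. Otherwise $b\,d\,1\,p\,c\,q$ has pattern $351624$.
\end{proof}

\begin{proposition}\label{prop:corner}
Suppose that $\pi\in\A$ does not have type $S$ and does not begin with $1$. Then $\pi=\ext{\beta,\sigma,\gamma}$, where $\beta$ ends with its least entry, and $\beta=1$ if $\sigma=1$.
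\end{proposition}

\begin{proof}
Let $d$ be the greatest entry preceding $1$, and let $m$ be the least entry in the prefix ending at $d$. Let $\beta$ be the prefix ending at $m$, and let $\gamma$ consist of the entries less than $m$. We show that both are intervals, which gives the required form.

If $\beta$ is not an interval, then $m<w<p$ for some entry $p$ preceding $m$ and some entry $w$ following $m$. Since $m<p\le d$, the entry $d$ follows $m$, and so $p<d$. If $w$ precedes $1$ then $p\,m\,w\,1$ has pattern $4231$, and otherwise $p\,m\,d\,1\,w$ has pattern $42513$. So $\beta$ is an interval.

All of $\gamma$ follows $d$, and $1$ belongs to $\gamma$. If $\gamma$ is not an interval, then some entry $w$ outside $\gamma$ is positioned between $1$ and another entry $c$ of $\gamma$. This $w$ follows $d$, so it is not in $\beta$ either, and therefore $w>b>c$. If $w$ precedes $1$ then $d\,c\,w\,1$ has pattern $4231$, and otherwise $b\,1\,w\,c$ shows that $\pi$ has type $S$. So $\gamma$ is an interval.

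Finally, if $\sigma=1$ then $d$ lies in $\beta$, so $m=d$. As $m\le b\le d$, this gives $m=b$ and $\beta=1$.
\end{proof}

We now specialise to simple permutations. Define four operations, each of which adds one entry to a permutation $\sigma$:
\begin{itemize}
\item $\opa(\sigma)=\ext{1,\sigma,1}$ has a new first entry, of value $2$;
\item $\opb(\sigma)$ and $\opc(\sigma)$ replace the least entry by an interval of pattern $21$ and $12$ respectively;
\item $\opd(\sigma)=\opa(\sigma)^{-1}$.
\end{itemize}
For $\sigma$ of length at least two, each operation has the following properties.
\begin{enumerate}
\item[(i)] The image lies in $\I$ if and only if $\sigma$ does.
\item[(ii)] A bond of $\sigma$ that omits the least entry becomes a bond of the image that omits the least entry.
\end{enumerate}
Property (ii) is immediate from the definitions, and for $\opa$ and $\opd$ property (i) is Proposition~\ref{prop:closure}. For $\opb$ and $\opc$, the image contains $\sigma$ and occurs in $\ext{1,\sigma,21}$ or $\ext{1,\sigma,12}$, which settles membership of $\A$. Moreover, replacing an entry of $\sigma$ by an interval does not affect sum indecomposability when $\sigma$ has length at least two.

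Call a member of $\I$ \emph{reduced} if it has length at least three and has no bond that omits the least entry. The only reduced permutation of length three is $312$.

\begin{proposition}\label{prop:reduced}
If $\pi\in\I$ has length at least two and has no bond, then $\pi$ or $\pi^{-1}$ begins with $2$. Every reduced permutation is obtained from $312$ by a sequence of the four operations.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:types} and~\ref{prop:corner}, one of $\pi$ and $\pi^{-1}$ has the form $\ext{\beta,\sigma,\gamma}$. The intervals $\beta\in\Av(312)$ and $\gamma\in\Av(231)$ have no bonds, so they are singletons. This proves the first statement.

Now let $\rho$ be reduced, of length at least four. If it has a bond, then that bond is $\{1,2\}$, and $\rho$ is $\opb(\sigma)$ or $\opc(\sigma)$ for some $\sigma$. If not, then $\rho$ is $\opa(\sigma)$ or $\opd(\sigma)$ by the first statement. In each case $\sigma$ is reduced by (i) and (ii), and we finish by induction.
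\end{proof}

It remains to translate the operations into the picture of \cite{AB}, which we specify by coordinates. Let $\theta(u,v)=(v+3,u+1)$, a reflection in the diagonal followed by a translation. Let $P_1=(-3,-1)$, and let $Z_2$ be the union of the three open segments joining $(0,0)$, $(1,1)$, $(2,0)$ and $(3,1)$ in turn. Put $P_{i+1}=\theta(P_i)$ and $Z_{i+1}=\theta(Z_i)$, so that $P_2=(2,-2)$, $P_3=(1,3)$ and $P_4=(6,2)$; see Figure~\ref{fig:cren}.

A \emph{drawing} consists of the points $P_1,\dots,P_k$, for some $k\ge4$, together with finitely many points of $Z_2\cup\dots\cup Z_{k-2}$, no two on a horizontal or vertical line. Reading its heights from left to right gives its pattern. A permutation is \emph{crenellated} if it is the pattern of a drawing. This is the form in \cite[Theorem~3.4]{AB}: the $P_i$ are the isolated points there, and the $Z_i$ make up the crenellation.

\begin{figure}[ht]
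\centering
\begin{tikzpicture}[scale=0.5]
\draw[thick] (0,0)--(1,1)--(2,0)--(3,1)--(4,2)--(3,3)--(4,4)--(5,5)--(6,4)--(7,5);
\foreach \u/\v in {0/0,1/1,2/0,3/1,4/2,3/3,4/4,5/5,6/4,7/5}
  \draw[fill=white] (\u,\v) circle (0.09);
\foreach \u/\v/\n in {-3/-1/1,2/-2/2,1/3/3,6/2/4,5/7/5,10/6/6}
  {\fill (\u,\v) circle (0.14); \node[right] at (\u,\v) {$P_{\n}$};}
\node at (-0.3,0.9) {$Z_2$};
\node at (4.4,2.8) {$Z_3$};
\node at (7.5,4.2) {$Z_4$};
\end{tikzpicture}
\caption{The points $P_i$ and the segments available to a drawing with $k=6$.}
\label{fig:cren}
\end{figure}

\begin{theorem}\label{thm:structure}
Every simple permutation $\pi\in\A$ of length at least four with $\pi(2)\ne1$ is crenellated. Conversely, every crenellated permutation, simple or not, lies in $\A$.
\end{theorem}

\begin{proof}
Given a drawing $X$, let $\sigma$ be the pattern of $X\setminus\{P_1\}$. Its least entry is $P_2$, and the pattern of $X$ is $\opa(\sigma)$. For $X=\{P_1,\dots,P_4\}$ we have $\sigma=312$. Consider two ways of enlarging $X$.

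First, we may add a point on $Z_2$ below all those already on $Z_2$. In $X\setminus\{P_1\}$ the new point is second lowest. According as it lies on the first, second or third segment, it is leftmost, immediately before $P_2$, or immediately after $P_2$. So $\sigma$ becomes $\opa(\sigma)$, $\opb(\sigma)$ or $\opc(\sigma)$. Second, we may replace $X$ by $\{P_1\}\cup\theta(X)$. Since $\theta$ inverts patterns, $\sigma$ becomes $\opd(\sigma)$.

Every drawing arises from $\{P_1,\dots,P_4\}$ by such moves: undo the first move if the drawing meets $Z_2$, and otherwise undo the second. Hence the crenellated permutations are exactly the permutations $\opa(\sigma)$ with $\sigma$ obtained from $312$ by the four operations. By (i), they all lie in $\A$.

If $\pi$ is as in the statement, then it lies in $\I$, has no bond, and its inverse does not begin with $2$. So $\pi=\opa(\sigma)$ by Proposition~\ref{prop:reduced}. By (i) and (ii), $\sigma$ is reduced, and Proposition~\ref{prop:reduced} now shows that $\pi$ is crenellated.
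\end{proof}

\section{Enumerating $\A$}

We begin with the simple permutations, although the enumeration of the class does not depend on their number.

\begin{proposition}\label{prop:simples}
The simple permutations of length at least four in $\A$ have generating function
\[
\frac{2x^4}{(1-3x)(1+x)}.
\]
\end{proposition}

\begin{proof}
A proper interval of a member of $\I$ has an entry to its upper left or to its lower right, so it avoids $231$ or $312$. Hence a member of $\I$ without bonds is simple.

Let $r_n$ count the reduced permutations of length $n$. Among these, let $a_n$ count those beginning with $2$, and let $b_n$ and $c_n$ count those in which $21$ and $12$ respectively appear as adjacent entries. No reduced permutation begins with $21$, so those counted by $a_n$ have no bond. By Proposition~\ref{prop:reduced}, these and their inverses are all the reduced permutations without bonds, and none is of both kinds. Thus $r_n=2a_n+b_n+c_n$, and for $n\ge4$ there are $2a_n$ simple permutations of length $n$ in $\A$.

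If $\sigma$ is reduced, the only possible bond omitting the least entry in $\opa(\sigma)$, $\opb(\sigma)$ or $\opc(\sigma)$ is $\{2,3\}$. It is a bond exactly when $\sigma$ is itself of the kind counted by $a_{n}$, $b_{n}$ or $c_{n}$ respectively. Together with (i) and (ii), this gives
\[
a_n+a_{n-1}=b_n+b_{n-1}=c_n+c_{n-1}=r_{n-1}\qquad(n\ge4).
\]
Adding, $r_n+r_{n-1}=4r_{n-1}$, so $r_n=3^{n-3}$. Since $a_3=0$, we obtain $(1+x)\sum_n a_nx^n=x^4/(1-3x)$.
\end{proof}

\subsection{Counting the whole class}\label{sec:whole}

To count $\I$ we only have to check that the decomposition in Proposition~\ref{prop:corner} is unique.

\begin{proposition}\label{prop:bijection}
Consider the triples $(\beta,\sigma,\gamma)$ in which $\beta\in\Av(312)$ ends with its least entry, $\sigma\in\I\setminus\{1\}$ and $\gamma\in\Av(231)$. The map $(\beta,\sigma,\gamma)\mapsto\ext{\beta,\sigma,\gamma}$ is a bijection from these triples to the members of $\I$ that neither have type $S$ nor begin with their greatest entry. The image of a triple has type $N$ if and only if $\sigma$ does not end with $1$.
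\end{proposition}

\begin{proof}
By Propositions~\ref{prop:closure} and~\ref{prop:corner}, every such member of $\I$ is the image of a triple. Conversely, take a triple, with $\sigma=\lambda\,1\,\mu$. Its image $\pi$ lies in $\I$ by Proposition~\ref{prop:closure}. The part $\lambda$ is nonempty, so $\pi$ does not begin with its greatest entry. Nor does $\pi$ have type $S$: in an occurrence $b\,1\,p\,c$ of $3142$ the entry $c$ would lie in $\gamma$, and hence so would $p$, contradicting $p>b$.

The greatest entry $d$ preceding $1$ in $\pi$ lies in $\lambda$, and $\beta$ ends at the least entry preceding $d$. So $\pi$ determines $\beta$, then $\gamma$ as the set of entries below $\beta$, and then $\sigma$.

Finally, Figure~\ref{fig:corner} shows that $\pi$ has type $N$ exactly when some entry of $\lambda$ exceeds some entry of $\mu$. As $\sigma$ is sum indecomposable, this happens exactly when $\mu$ is nonempty.
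\end{proof}

Put $t=xC$, so that
\[
x=t-t^2,\qquad C=\frac1{1-t},\qquad \sqrt{1-4x}=1-2t .
\]
A permutation beginning with its greatest entry is sum indecomposable and has neither type. It lies in $\A$ exactly when the rest of it avoids $231$, in which case the whole of it avoids $231$, a pattern contained in every basis element. These members of $\I$ are therefore counted by $t$. By taking inverses, so are the members of $\I$ that end with $1$.

In Proposition~\ref{prop:bijection} the choices of $\beta$ are also counted by $t$, and the choices of $\gamma$ by $C-1$. Since $\gamma$ replaces one entry of $\sigma$, the two together contribute the factor
\[
y=\frac{t\,(C-1)}{x}=\frac{t}{(1-t)^2}.
\]
So the bijection accounts for $y(g-x)$ in total. Its image includes every member of $\I$ of type $N$, by Proposition~\ref{prop:types}, and these contribute $y(g-t)$. Taking inverses, the members of type $S$ are counted by $y(g-t)$ as well. Each member of $\I$ begins with its greatest entry, or lies in the image of the bijection, or has type $S$, and these cases are exclusive. Hence
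\begin{equation}\label{eq:main}
g=t+y\,(g-x)+y\,(g-t).
\end{equation}

\begin{theorem}\label{thm:gf}
The generating function of the nonempty permutations in $\A$ is
\[
f=\frac{t\,(1-4t+2t^2)}{1-5t+5t^2-2t^3}
 =\frac{1-3x-2x^2-(1-x-2x^2)\sqrt{1-4x}}{1-3x-(1-x+2x^2)\sqrt{1-4x}} .
\]
\end{theorem}

\begin{proof}
Since $t-x=t^2$, equation \eqref{eq:main} says that $(1-2y)(g-t)=yt^2$. Thus
\[
g=t+\frac{t^3}{1-4t+t^2},
\]
and \eqref{eq:sum} gives the first expression for $f$. On substituting $x=t-t^2$ and $\sqrt{1-4x}=1-2t$ in the second expression, its numerator becomes $-2t^3(1-4t+2t^2)$ and its denominator becomes $-2t^2(1-5t+5t^2-2t^3)$. So the two agree.
\end{proof}

The coefficients of $g$ begin $1,1,3,12,54,257$, and those of $f$ begin $1,2,6,23,101,477$. The latter form sequence A213090 in the On-Line Encyclopedia of Integer Sequences.

\section{Conclusions}

The argument gives each basis element a definite task. Avoiding $35142$ and $351624$ selects one of the two orientations, avoiding $4231$ and $42513$ then produces the two intervals at the corner, and $4231$ alone restricts the contents of those intervals to Catalan classes.

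The idea of looking for such intervals comes from inversion graphs. There the operation $\opa$ attaches a pendant vertex, while $\opb$ and $\opc$ replace a vertex by a pair of twins. These are the moves by which Bandelt and Mulder \cite{BM} generate the connected distance-hereditary graphs. Two of the forbidden induced subgraphs in their theory are the house, which is the inversion graph of $35142$ and of $42513$, and the domino, which is that of $351624$. Distance-hereditary permutation graphs are characterised in \cite{SV}. What makes the enumeration of $\A$ short is that a move can always be undone at one prescribed corner.

The class indexing local complete intersections, enumerated in \cite{Ik}, also avoids $35142$ and $351624$, so Proposition~\ref{prop:types} holds for it unchanged. We do not know whether Proposition~\ref{prop:corner} has an equally short analogue there.

\end{document}
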